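\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ch}[1]{\langle #1 \rangle}

\title[A short proof of the generalized Youngs theorem]{A short proof of the higher-dimensional Youngs theorem for circular colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Youngs showed in 1996 that a quadrangulation of the real projective plane never has chromatic number $3$. Enami and Matsushita extended this to a lower bound for the circular chromatic number of the $1$-skeleton of a CW complex, which they proved by computing discrete fundamental groups of Borsuk graphs. We prove their theorem in full by adding up one real number per edge. The only topological input is the cellular description of the first homology group.
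\end{abstract}

\maketitle

\section{Introduction}

\subsection{Youngs' theorem}

A graph embedded in a surface is a \emph{quadrangulation} if its faces are discs whose boundary walks have length $4$. All quadrangulations of the sphere are bipartite. On the projective plane the chromatic number can be larger, but it skips a value.

\begin{theorem}[Youngs \cite{Youngs}]
A non-bipartite quadrangulation of $\RR P^2$ has no $3$-coloring.
\end{theorem}

The purpose of this note is to give a short proof of a broad generalization of this result, due to Enami and Matsushita \cite{EM}.

\subsection{Generalizations and refinements}

Archdeacon et al.~\cite{AHNNO} and Mohar and Seymour \cite{MS} obtained the same conclusion on any closed non-orientable surface, provided that some odd cycle cuts the surface into an orientable one. Kaiser et al.~\cite{KLNNO} obtained it for non-bipartite $1$-skeletons of cubical decompositions of $\RR P^d$, $d \ge 2$. Longer faces can be treated with the circular chromatic number $\chi_c$, which satisfies $\lceil \chi_c \rceil = \chi$ for finite graphs (see \cite{Zhu}).

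\begin{theorem}[DeVos et al.~\cite{DGMVZ}]
If a non-bipartite graph $G$ is cellularly embedded in $\RR P^2$ with all faces of even length at most $2k$, then $\chi_c(G) \ge 2 + \frac{2}{k-1}$.
\end{theorem}

Recently, Naserasr, Pujol and Wang \cite[Theorem~10]{NPW} used winding numbers to prove this bound for any graph that has a family of even cycles of length at most $2k$ satisfying a congruence modulo $4$. In terms of chains, their condition is that the directed cycles add up to twice a $1$-cycle whose coefficients have odd sum.

\subsection{Results}

Following \cite{EM}, we say that a CW complex $X$ has \emph{even $2$-skeleton} if its $1$-skeleton $X^1$ is a simple graph and each $2$-cell $\sigma$ is attached along a closed walk $W_\sigma$ of even length at least $4$. The walk may repeat vertices and edges, and $X$ may be infinite and of any dimension. The following is the main theorem of \cite{EM}.

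\begin{theoremalpha}[Enami and Matsushita \cite{EM}] \label{theorem main}
Let $k \ge 2$ be an integer, and let $X$ be a CW complex with even $2$-skeleton in which every $W_\sigma$ has length at most $2k$. If some closed walk $\gamma$ of odd length in $X^1$ represents a torsion element of $H_1(X;\ZZ)$, then
\[ \chi_c(X^1) \ge 2 + \frac{2}{k-1}. \]
\end{theoremalpha}

The only proof of Theorem~\ref{theorem main} in full generality that we know of is the original one. It uses the $k$-fundamental groups of Matsushita \cite{Matsushita}, their realization by $2$-complexes, the lifting theory of $k$-coverings, and the Hurewicz theorem. Its main step computes these groups for the Borsuk graph of the circle, by constructing a cover and proving that the cover is simply connected in the discrete sense. The criterion of \cite{NPW} is more elementary, but when applied to the $2$-cells of $X$ it requires an odd class of order $2$. No such class exists if, for instance, $X$ is a lens space with $H_1(X;\ZZ) \cong \ZZ/4$.

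Our proof records, for each edge, the signed amount by which the colors of its ends fail to be antipodal. If the bound is false, the total around a $2$-cell is an integer of absolute value less than $1$, and so is $0$. The total around $\gamma$ is half an odd integer. Hence $\gamma$ is not torsion.

This needs none of the machinery above, and no auxiliary graph or case distinction. The order of $[\gamma]$ plays no role. The quantity that we add up has predecessors: it is implicit in the cover constructed in \cite{EM}, and its sums are shifted winding numbers. What we contribute is the observation that it can be used directly as a real cocycle on $X$. Remark~\ref{remark credit} gives the precise attributions.

\subsection*{Organization of the paper}
Section~\ref{section preliminaries} fixes the definitions, and Section~\ref{section proof} proves Theorem~\ref{theorem main}. The last two sections are not needed for that proof. They recover the results of Enami and Matsushita on ordinary colorings and on Cayley graphs.

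\section{Preliminaries} \label{section preliminaries}

\subsection{Circular colorings}

Graphs are simple and possibly infinite. Let $d$ be the usual distance on the circle $\RR/\ZZ$. Since the circle has length $1$, we have
\begin{equation} \label{equation antipode}
d\left(x + \tfrac12,\, y\right) = \tfrac12 - d(x,y).
\end{equation}
For $r \ge 1$, a \emph{circular $r$-coloring} of a graph $G$ is a map $f \colon V(G) \to \RR/\ZZ$ with $d(f(u),f(v)) \ge 1/r$ for all adjacent $u$ and $v$. The \emph{circular chromatic number} $\chi_c(G)$ is the infimum of those $r$ for which such a map exists.

\subsection{The first homology group}

We recall the standard cellular description of $H_1$; see \cite[Section~2.2]{Hatcher}. Let $X$ have even $2$-skeleton. The group $C_1(X)$ of integral $1$-chains is the abelian group generated by the ordered pairs $(u,v)$ of adjacent vertices, with the relations $(v,u) = -(u,v)$. A closed walk $W = (v_0, v_1, \dots, v_\ell = v_0)$ of length $\ell$ gives the $1$-cycle
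\[ \ch{W} = (v_0,v_1) + \dots + (v_{\ell-1},v_\ell). \]
The group $H_1(X;\ZZ)$ is the group of $1$-cycles modulo the subgroup generated by the boundaries $\ch{W_\sigma}$ of the $2$-cells, and $W$ represents the class $[W]$ of $\ch{W}$. So $[\gamma]$ is torsion exactly when there is a finite relation
\begin{equation} \label{equation torsion}
m \ch{\gamma} = \sum_\sigma n_\sigma \ch{W_\sigma}, \qquad m, n_\sigma \in \ZZ, \quad m \ge 1.
\end{equation}

\section{Proof of the main theorem} \label{section proof}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
Suppose that $X^1$ has a circular $r$-coloring $f$ with $r < 2 + \frac{2}{k-1}$, or equivalently $\frac12 - \frac1r < \frac1{2k}$. Let $u$ and $v$ be adjacent. By \eqref{equation antipode}, the distance from $f(u) + \frac12$ to $f(v)$ is less than $\frac1{2k}$. Hence there is a unique real number $\omega(u,v)$ such that
\begin{equation} \label{equation omega}
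\omega(u,v) \equiv f(v) - f(u) - \frac12 \pmod 1, \qquad |\omega(u,v)| < \frac1{2k}.
\end{equation}
As $\frac12 \equiv -\frac12 \pmod 1$, uniqueness gives $\omega(v,u) = -\omega(u,v)$. Thus $\omega$ extends to a homomorphism $C_1(X) \to \RR$.

Sum \eqref{equation omega} along a closed walk $W$ of length $\ell \ge 1$. The values of $f$ cancel, so
\[ \omega\ch{W} \equiv \frac{\ell}{2} \pmod 1, \qquad |\omega\ch{W}| < \frac{\ell}{2k}. \]
For $W = W_\sigma$, the length is even and at most $2k$. Then $\omega\ch{W_\sigma}$ is an integer of absolute value less than $1$, so it is $0$. Applying $\omega$ to \eqref{equation torsion} now gives $\omega\ch{\gamma} = 0$. But $\gamma$ has odd length, so $\omega\ch{\gamma} \equiv \frac12 \pmod 1$, a contradiction.
\end{proof}

\begin{remark} \label{remark credit}
The proof is related to earlier work as follows.
\begin{enumerate}
\item The cover of the Borsuk graph in \cite[Section~5.2]{EM} has vertex set $\RR \times \{\pm1\}$. The number $\omega(u,v)$ is the change in the real coordinate along a lift of the edge $(f(u),f(v))$. The shift by $\frac12$ is taken from that construction.

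\item Represent the colors in $[0,1)$. Then $2\,\omega\ch{W}$ is the number of steps of $W$ at which the color decreases, minus the number at which it increases. That these two numbers agree on short even cycles is known. It follows from the easy half of the orientation formula for $\chi_c$ of Goddyn, Tarsi and Zhang \cite{GTZ}, which extends a theorem of Minty \cite{Minty}. It is also the local step in \cite{NPW}, where it is stated for winding numbers. For ordinary colorings of quadrangulations, this count appears for example in \cite{HON}.

\item On a surface, a real function on directed edges that sums to zero around each face is a local tension. DeVos et al.~\cite{DGMVZ} study circular colorings by means of such functions.
\end{enumerate}
\end{remark}

\section{Chromatic numbers}

A $3$-coloring becomes a circular $3$-coloring when its colors are placed at $0$, $\frac13$ and $\frac23$. So the case $k=2$ of Theorem~\ref{theorem main} shows that $X^1$ is not $3$-colorable. Enami and Matsushita also proved a statement about arbitrarily many colors, by extending maps over the cells of $X$. The same cochain $\omega$ proves it too.

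\begin{theorem}[{\cite[Theorem~3.1]{EM}}]
Let $X$ satisfy the hypotheses of Theorem~\ref{theorem main} with $k = 2$. In every proper coloring of $X^1$ with finitely many colors, some $W_\sigma$ receives four distinct colors.
\end{theorem}

\begin{proof}
Regard the colors as distinct points of $\RR/\ZZ$, and call the coloring $f$. For adjacent $u$ and $v$, let $\omega(u,v)$ be the representative of $f(v) - f(u) - \frac12$ in $(-\frac12,\frac12)$, which exists since $f(u) \ne f(v)$. As before, $\omega$ is antisymmetric and $\omega\ch{\gamma} \equiv \frac12 \pmod 1$. By \eqref{equation torsion}, some $W_\sigma = (v_0,v_1,v_2,v_3,v_0)$ has $\omega\ch{W_\sigma} \ne 0$. If $f(v_0) = f(v_2)$ or $f(v_1) = f(v_3)$, the four terms of this sum would cancel in pairs. Hence the four colors are distinct.
\end{proof}

\section{Application to Cayley graphs}

Let $\Gamma$ be an abelian group, and let $S = -S$ be a subset of $\Gamma \setminus \{0\}$. The Cayley graph $\Cay(\Gamma,S)$ has vertex set $\Gamma$ and joins $x$ to $x+s$ for each $s \in S$. The next result is the lower bound in \cite[Theorem~1.3]{EM2}, which refines a theorem of Krebs and Sankar \cite{KS}. We use the same reordering of steps as \cite{EM2}, but apply it to chains. This removes the need for a presentation of the $k$-fundamental group.

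\begin{corollary}[Enami and Matsushita \cite{EM2}]
Let $k \ge 2$, and suppose that $n\Gamma = 0$ for some positive even integer $n \le 2k$. If $G = \Cay(\Gamma,S)$ is not bipartite, then $\chi_c(G) \ge 2 + \frac{2}{k-1}$.
\end{corollary}

\begin{proof}
If $n = 2$, replace it by $4$. Form $X$ by attaching a $2$-cell to $G$ along every closed walk of length $4$ or $n$. Take a closed walk $\gamma$ with steps $s_1, \dots, s_\ell \in S$, where $\ell$ is odd, and traverse it $n$ times.

Exchanging two consecutive steps $s,t$ that start at a vertex $x$ changes the chain by the boundary of the $2$-cell attached along $(x,\, x+s,\, x+s+t,\, x+t,\, x)$, up to sign. So $n[\gamma]$ is represented by the walk with $n$ steps $s_1$, then $n$ steps $s_2$, and so on. Each of these blocks is a closed walk of length $n$ and bounds a $2$-cell. Therefore $n[\gamma] = 0$, and Theorem~\ref{theorem main} applies.
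\end{proof}

\end{document}
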